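\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\QEnd}{QEnd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The division rings of minimal groups in separably closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the quasi-endomorphism rings of the locally modular minimal
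additive groups in an imperfect separably closed field of characteristic $p$ are
exactly the countable division rings of characteristic $p$. We also prove that
the ordinals occurring as Lascar ranks in such a field are exactly the countable
ones. Both results come from an infinitely definable additive group whose induced
structure is that of a module over a free associative algebra.
\end{abstract}
\maketitle

\section{Introduction}
Minimal groups in separably closed fields are central to Hrushovski's proof of
the Mordell-Lang Conjecture in positive characteristic \cite{Hru}. Bouscaren and
Delon described these groups as follows (see \cite{BD} and the survey
\cite{Bou}).

\begin{theorem}[Bouscaren, Delon]
\label{T:BD}
Let $L$ be a sufficiently saturated separably closed field of characteristic $p$
and of finite, nonzero degree of imperfection. Let $G$ be a minimal group
infinitely definable in $L$. Then either $G$ is definably isogenous to
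$\bigcap_n p^nA(L)$, where $A$ is $\mathbb{G}_m$ or a simple abelian variety, or
$G$ is definably isogenous to a subgroup of $(L,+)$. In the second case, $G$ is
locally modular unless it is definably isogenous to the additive group of
$\bigcap_n L^{p^n}$.
\end{theorem}

The geometry of a locally modular minimal group is that of a vector space over
its division ring of quasi-endomorphisms. Theorem~\ref{T:BD} leaves open which
division rings, and so which geometries, arise from subgroups of $(L,+)$.
Blossier \cite{Blo} showed that this class of groups is rich. He constructed
$2^{\aleph_0}$ pairwise orthogonal minimal groups which are pure $\Fp$-vector
spaces, and a minimal group whose quasi-endomorphism ring is not a field of
fractions of its endomorphism ring. He also found additive groups of infinite
Lascar rank, which leads to the parallel problem of deciding which ranks occur.
As far as we know, neither the list of division rings nor the list of ranks had
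been determined.

In the third section we solve both problems, for every nonzero degree of
imperfection, finite or infinite. Every countable division ring of characteristic
$p$ occurs, for $2^{\aleph_0}$ pairwise orthogonal groups, and no other ring does
(Theorem~\ref{T:division}). Every countable ordinal is the Lascar rank of a
connected additive group, and no uncountable ordinal is the rank of a type
(Theorem~\ref{T:ranks}). We deduce these statements from a duality between
modules and infinitely definable groups (Theorem~\ref{T:duality}).

The duality rests on one group $\Omega\subset L$, which we construct in the second
section. The free algebra on three generators acts definably on $\Omega$, and
elements of $\Omega$ which are linearly independent over $\Fp$ modulo a model are
algebraically independent over that model (Theorem~\ref{T:independence}).
Building types in stages, by imposing conditions on deeper and deeper
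$\lambda$-functions, is a known method (see \cite{CW} and \cite{Blo}). The
difficulty here is that the action of the free algebra feeds elements of $\Omega$
back into the equations at every depth. Lemma~\ref{L:transfer} controls this
feedback.

We now fix our notation. From here on, $L$ is any imperfect separably closed
field of characteristic $p>0$, saturated and homogeneous in a large cardinal. We
fix $t\in L\setminus L^p$. A \emph{model} is a small elementary subfield $K$ of
$L$ which contains $t$. The extension $L/K$ is then regular. So $L$ is linearly
disjoint from $K^{\alg}$ over $K$, and for every power $Q$ of $p$,
\begin{equation}
\label{E:disjoint}
L^Q\text{ and }K\text{ are linearly disjoint over }K^Q.
\end{equation}
We write $\Fp[t]\{\tau\}$ for the set of additive polynomials in one variable $X$
with coefficients in $\Fp[t]$.

\begin{notation}
\label{N:lambda}
Let $h$ be a power of $p$. The elements $1,t,\dots,t^{h-1}$ form a basis of
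$L^h(t)$ over $L^h$. We define additive maps $\lambda_{h,i}:L^h(t)\rightarrow L$
by
$$x=\sum_{0\le i<h}t^i\lambda_{h,i}(x)^h.$$
\end{notation}

\begin{definition}
\label{D:relation}
Let $K$ be a model. The elements $x_1,\dots,x_s\in L$ are \emph{independent
modulo $K$} if their images in $L/K$ are linearly independent over $\Fp$. They
\emph{satisfy a relation of degree at most $m$} over $K$ if they form a zero of a
nonzero polynomial over $K$ of total degree at most $m$.
\end{definition}

\begin{definition}
\label{D:groups}
A set is \emph{infinitely definable} if it is the intersection of a small family
of definable sets. Its intersections with definable sets are its \emph{relatively
definable} subsets. Parameters from $L$ are always allowed. An infinitely
definable group is \emph{connected} if it has no proper relatively definable
subgroup of finite index. It is \emph{minimal} if it is infinite and all its
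relatively definable subsets are finite or cofinite.
\end{definition}

\begin{definition}
\label{D:quasi}
Let $G$ be a connected infinitely definable subgroup of $(L^n,+)$. A homomorphism
is called \emph{definable} if its graph is relatively definable, and $\End(G)$ is
the ring of definable endomorphisms of $G$. A \emph{quasi-endomorphism} of $G$ is
a connected, relatively definable subgroup of $G\times G$ whose first projection
is onto $G$ and has finite kernel. Quasi-endomorphisms are added and composed as
correspondences, after which one takes the connected component. They form a ring
$\QEnd(G)$.
\end{definition}

If $G$ is minimal, then $\QEnd(G)$ is a division ring (see Section $1$ of
\cite{Ghi}). For the next result, which goes back to Er\v{s}ov, see \cite{Del}
and \cite{Wood2}.

\begin{theorem}
\label{T:SCF}
The theory of $L$ is stable. If $K$ is a model and $E,E'$ are small subfields of
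$L$ which contain $K$ and over which $L$ is separable, then every $K$-isomorphism
$E\rightarrow E'$ is an elementary map.
\end{theorem}

We use the basic theory of forking and of stable groups as presented in Chapter
$1$ of \cite{Pil}. In particular, a group with a translation invariant global
type is connected, and that type is its generic type. Every element of a
connected commutative group defined over $K$ is a difference of two realizations
of its generic type over $K$. The Lascar rank $\U(G)$ is the rank of the generic
type of $G$.

We also need two facts from algebra. The first is Moore's theorem (see Section
$1.3$ of \cite{Goss}) and the second is a form of B\'ezout's inequality (see
\cite{Hei}).

\begin{proposition}
\label{P:algebra}
(i) If the elements $\xi_1,\dots,\xi_n$ of a field of characteristic $p$ are
linearly independent over $\Fp$, then
$\det(\xi_i^{p^k})_{1\le i\le n,\;0\le k<n}\ne 0$.

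(ii) Over an algebraically closed field, let $V$ be an irreducible component of
the affine zero set of $h$ polynomials of degree at most $\delta$, where
$\delta\ge 1$. If a coordinate projection of $V$ is not dense, then it lies in a
hypersurface of degree at most $\delta^h$.
\end{proposition}

\section{A module over the free algebra inside the additive group}
Let $q=p^2$; what matters is that $q>3$. Our first lemma gives additive maps
whose values look generic to all polynomials of bounded degree.

\begin{lemma}
\label{L:generic}
Let $h$ be a power of $p$ and let $m\ge 1$. There exist $a,b\in\Fp[t]\{\tau\}$
with the following properties.

a) Both are polynomials in $X^p$, the polynomial $a$ is monic, and the
coefficients of $b$ are divisible by $t$.

b) The map $(y,z)\mapsto a(y)+b(z)$ is injective on $L\times L$ and takes its
values in $L^h(t)$.

c) Let $K$ be a model and let $1\le s\le m$. If $y_1,\dots,y_s\in L$ are
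independent modulo $K$ and $z_1,\dots,z_s\in L$ are arbitrary, then the $sh$
elements $\lambda_{h,i}(a(y_v)+b(z_v))$ satisfy no relation of degree at most $m$
over $K$.
\end{lemma}

\begin{proof}
Let $M_0=\binom{mh+m}{m}$ and $e=mM_0$. For $0\le i<h$ and $0\le k<e$ let
$$w(i,k)=(e+1)^{1+ie+k},$$
and let $Q$ be a power of $p$ with $Q\ge (e+1)^{he+1}$. Put $\epsilon_0=1$ and
$\epsilon_i=0$ for $i>0$. We define $a$ and $b$ by
$$a(y)+b(z)=\sum_{i<h}t^iu_i(y,z)^h,\qquad
u_i(y,z)=\sum_{k<e}t^{w(i,k)}y^{Qp^k}+\epsilon_i\left(y^{Qp^e}+tz^Q\right).$$
The leading term of $a$ is $X^{hQp^e}$ and $b=t^hX^{hQ}$, so $a)$ holds. We have
$\lambda_{h,i}(a(y)+b(z))=u_i(y,z)$. The exponents $0$, $1$, $w(0,k)$ are
distinct and less than $Q$. Hence $u_0(y,z)=0$ forces $y=z=0$, and $b)$ follows.

We prove $c)$. Let $\mu_1,\dots,\mu_M$ be the monomials of degree at most $m$ in
$sh$ variables; then $M\le M_0$. Let $\Lambda$ be the tensor product over $K^Q$
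of $M$ copies of $L^Q$. It is a domain, because $L^Q/K^Q$ is regular. Let
$Y_{n,v}$ and $Z_{n,v}$ be the images of $y_v^Q$ and $z_v^Q$ under the $n$-th
embedding of $L^Q$ in $\Lambda$.

The $sM$ elements $Y_{n,v}$ are linearly independent over $\Fp$. Indeed, using a
basis of $L^Q$ over $K^Q$ which contains $1$, we see that a sum of $M$ elements,
one from each copy of $L^Q$, vanishes only if each of them lies in $K^Q$. But no
nontrivial $\Fp$-linear combination of the $y_v^Q$ lies in $K^Q$.

Take indeterminates $T$ and $c_{i,k}$. For $1\le n\le M$ let $U_n$ be the
$sh$-tuple with entries
$$U_{n,v,i}=\sum_{k<e}c_{i,k}Y_{n,v}^{p^k}
+\epsilon_i\left(Y_{n,v}^{p^e}+TZ_{n,v}\right),$$
and let
$$\Delta(T,c)=\det\left(\mu_l(U_n)\right)_{1\le n,l\le M}\in\Lambda[T,c].$$
We claim that $\Delta\ne 0$. Set $T=0$. Since $sM\le e$,
Proposition~\ref{P:algebra} (i) allows us to choose the $c_{i,k}$ in
$\Frac(\Lambda)$ so that $U_1,\dots,U_M$ are any prescribed points of
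$\Frac(\Lambda)^{sh}$. Distinct monomials are linearly independent functions over
an infinite field, so the determinant is nonzero for some choice of the points.

The total degree of $\Delta$ is at most $mM\le e$. By the uniqueness of
expansions in base $e+1$, the Kronecker substitution $c_{i,k}=T^{w(i,k)}$ turns
$\Delta$ into a nonzero polynomial $\Delta_0\in\Lambda[T]$ of degree less than
$Q$. The elements $1,t,\dots,t^{Q-1}$ of $K$ are linearly independent over $K^Q$.
Therefore
\begin{equation}
\label{E:determinant}
\Delta_0(t)\ne 0\quad\text{in }\Lambda\otimes_{K^Q}K.
\end{equation}

Suppose that $\sum_l\gamma_l\mu_l$ vanishes at $(u_i(y_v,z_v))_{v,i}$, where the
$\gamma_l\in K$ are not all zero. By \eqref{E:disjoint}, this identity already
holds in $L^Q\otimes_{K^Q}K$. Applying the $M$ embeddings, we find that
$(\gamma_l)$ is in the kernel of the matrix whose determinant is $\Delta_0(t)$.
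Since some $\gamma_l$ is a unit, this contradicts \eqref{E:determinant}.
\end{proof}

The second lemma turns a relation among the solutions of a recursive equation
into a relation of the kind excluded by Lemma~\ref{L:generic}. After $n$ rounds
of the recursion there are about $3^n$ unwanted variables, while one relation has
split into about $q^n$ independent equations. So the unwanted variables can be
eliminated.

\begin{lemma}
\label{L:transfer}
Let $P,N\in\Fp[t]\{\tau\}$ be polynomials in $X^q$, with $P\ne 0$, and let
$d\ge 1$. There exist a power $h$ of $p$ and an integer $m\ge 1$ for which the
following holds.

Let $K$ be a model and let $\Gamma$ be a subgroup of $(L,+)$. Let
$\rho_1,\rho_2,\rho_3:\Gamma\rightarrow\Gamma$ and
$\eta:\Gamma\rightarrow L^h(t)$ be additive maps such that
$\eta(\Gamma\cap K)\subset K$ and
\begin{equation}
\label{E:recursion}
x=P(\eta(x))+N(x)+\sum_{i=1}^3t^i\rho_i(x)^q\qquad\text{for all }x\in\Gamma.
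\end{equation}
Assume that $x_1,\dots,x_s\in\Gamma$, with $s\le d$, are independent modulo $K$
and satisfy a relation of degree at most $d$ over $K$. Then they extend to a
family $x_1,\dots,x_r\in\Gamma$, independent modulo $K$ and with $r\le m$, such
that the $rh$ elements $\lambda_{h,i}(\eta(x_v))$ satisfy a relation of degree at
most $m$ over $K$.
\end{lemma}

\begin{proof}
Let $cX^{\kappa}$ be the nonzero term of lowest degree in $P$, and write
$P(X)=\widetilde{P}(X^{\kappa})$. Since $q>3$, we can fix $n\ge 1$ such that
$q^n/\kappa>3^{n+1}d$. Let $Q=q^n$ and $h=Q/\kappa$. We will choose $m$ at the
end.

\emph{Step 1.} We express $x_1,\dots,x_s$ through elements of $L^Q$.

For a word $\omega$ in the letters $1,2,3$, let $\rho_{\omega}$ be the
corresponding composition of the $\rho_i$. For every $k\ge 1$ we have an identity
on $\Gamma$ of the form
\begin{equation}
\label{E:unrolled}
x=P(\eta(x))+\sum_{|\omega|<k}C_{\omega}\left(\eta(\rho_{\omega}x)^{\kappa
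q}\right)+\sum_{|\omega|\le k}C'_{\omega}\left((\rho_{\omega}x)^{q^k}\right),
\end{equation}
where $C_{\omega},C'_{\omega}\in\Fp[t]\{\tau\}$ depend only on $P$, $N$ and $k$.
For $k=1$ this is \eqref{E:recursion}. To pass from $k$ to $k+1$, we write
\eqref{E:recursion} for $\rho_{\omega}x$, raise it to the power $q^k$, and
substitute the result in the last sum. We use \eqref{E:unrolled} with $k=n$.

Consider the $\Fp$-span of the elements $\rho_{\omega}x_v$, for $|\omega|\le n$
and $v\le s$. Extend $x_1,\dots,x_s$ to a family $x_1,\dots,x_r$ in this span
whose image is a basis of the image of the span in $L/K$. Then
\begin{equation}
\label{E:few}
r\le 3^{n+1}d<h.
\end{equation}
Take variables $X_{v,i}$ and $W_v$, for $1\le v\le r$ and $0\le i<h$. Let $\xi$
be the point with coordinates
$$X_{v,i}=\lambda_{h,i}(\eta(x_v))^Q,\qquad W_v=x_v^Q.$$
They lie in $L^Q$, and $\eta(x_v)^{\kappa}$ is the value at $\xi$ of
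$\sum_{i<h}t^{\kappa i}X_{v,i}$. Each of the above elements $\rho_{\omega}x_v$ is
an $\Fp$-linear combination of $x_1,\dots,x_r$ plus an element of $\Gamma\cap K$.
So for $v\le s$, equation \eqref{E:unrolled} gives $x_v=\Phi_v(\xi)$, where
$\Phi_v\in K[X,W]$ is the sum of
$\widetilde{P}\left(\sum_it^{\kappa i}X_{v,i}\right)$ and a polynomial in the
$X_{u,i}^q$ and the $W_u$. In particular,
\begin{equation}
\label{E:partials}
\frac{\partial\Phi_v}{\partial X_{u,i}}=
\begin{cases}ct^{\kappa i}&\text{if }u=v,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The degrees of the $\Phi_v$ are at most a number $\delta\ge 1$ which depends only
on $P$, $N$ and $n$.

\emph{Step 2.} We find $h$ equations for $\xi$ with independent differentials.

Write $\mathbf{x}=(x_1,\dots,x_s)$ and let $f$ be a nonzero polynomial over $K$
of least degree with $f(\mathbf{x})=0$. Some partial derivative of $f$ is nonzero
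at $\mathbf{x}$. Otherwise all of them vanish identically, by minimality, and $f$
is a $K$-linear combination of $p$-th powers $\mu^p$ of monomials. Then by
\eqref{E:disjoint} the elements $\mu(\mathbf{x})^p$ are linearly dependent over
$K^p$, and taking $p$-th roots gives a relation of smaller degree. We may thus
assume that $\partial_1f(\mathbf{x})\ne 0$.

Let $g=f(\Phi_1,\dots,\Phi_s)$. Write $g=\sum_l\gamma_lg_l$, where the
$\gamma_l\in K$ are linearly independent over $K^Q$ and the $g_l\in K^Q[X,W]$
have degree at most $d\delta$. Since $g(\xi)=0$, we get from \eqref{E:disjoint}
that $g_l(\xi)=0$ for all $l$. By \eqref{E:partials},
$$\sum_l\gamma_l\frac{\partial g_l}{\partial X_{1,i}}(\xi)
=\partial_1f(\mathbf{x})\,c\,t^{\kappa i}\qquad(0\le i<h).$$
The $h$ elements on the right are linearly independent over $L^Q$, because
$\kappa i<Q$. The matrix $\left(\partial g_l/\partial X_{1,i}(\xi)\right)_{l,i}$
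has its entries in $L^Q$, so it has rank $h$. We select $h$ of the $g_l$ whose
differentials at $\xi$ are linearly independent.

\emph{Step 3.} We eliminate the variables $W_v$.

Let $V$ be an irreducible component over $K^{\alg}$, containing $\xi$, of the
zero set of the selected polynomials. By the Jacobian criterion and
\eqref{E:few},
$$\dim V=rh+r-h<rh.$$
By Proposition~\ref{P:algebra} (ii), the $rh$ elements
$\lambda_{h,i}(\eta(x_v))^Q$ are a zero of a nonzero polynomial over $K^{\alg}$
of degree at most $(d\delta)^h$. Taking $Q$-th roots of its coefficients, we get
the same statement for the elements $\lambda_{h,i}(\eta(x_v))$. Since $L$ and
$K^{\alg}$ are linearly disjoint over $K$, the polynomial can be chosen over $K$.
So the lemma holds with $m=\max\{h,(d\delta)^h\}$.
\end{proof}

We now define $P_j,N_j,a_j,b_j\in\Fp[t]\{\tau\}$ by induction on $j\ge 0$. Let
$P_0=X^q$ and $N_0=0$. Given $P_j$ and $N_j$, let $h_j$ and $m_j$ be the numbers
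provided by Lemma~\ref{L:transfer} for $P_j$, $N_j$ and $d=j+1$. Let $a_j$ and
$b_j$ be the polynomials provided by Lemma~\ref{L:generic} for $h_j$ and $m_j$.
Put
$$P_{j+1}=P_j\circ a_j,\qquad N_{j+1}=N_j+P_j\circ b_j.$$
At each stage $P_j$ and $N_j$ are polynomials in $X^q$, the polynomial $P_j$ is
monic, and the coefficients of $N_j$ are divisible by $t$.

Let $\Omega_1$ be the group of those $x\in L$ for which the system
$$x=y_0^q+tx_1^q+t^2x_2^q+t^3x_3^q,\qquad
y_j=a_j(y_{j+1})+b_j(x)\quad(j\ge 0)$$
has a solution in $L$. The first equation determines $y_0,x_1,x_2,x_3$, and by
Lemma~\ref{L:generic} $b)$ each further equation determines $y_{j+1}$. So
$\Omega_1$ is an intersection of subgroups definable over $t$. The maps
$\rho_i(x)=x_i$ and $\eta_j(x)=y_j$ are additive and definable over $t$.

\begin{definition}
\label{D:Omega}
We let $\Omega$ be the set of $x\in\Omega_1$ all of whose iterated images under
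$\rho_1,\rho_2,\rho_3$ lie in $\Omega_1$. It is a subgroup of $(L,+)$, infinitely
definable over $t$. We view it as a left module over the free associative algebra
$F=\Fp\langle\rho_1,\rho_2,\rho_3\rangle$.
\end{definition}

For every model $K$, the set $\Omega(K)=\Omega\cap K$ is a submodule. If $S$ is a
left $F$-module, then an $\Fp$-linear map $x:S\rightarrow L$ is a homomorphism of
$F$-modules into $\Omega$ if and only if there are $\Fp$-linear maps
$y_j:S\rightarrow L$ such that, for all $v\in S$ and $j\ge 0$,
\begin{align}
\label{E:top}
x(v)&=y_0(v)^q+\sum_{i=1}^3t^ix(\rho_iv)^q,\\
\label{E:tower}
y_j(v)&=a_j(y_{j+1}(v))+b_j(x(v)).
\end{align}
In that case $y_j=\eta_j\circ x$. If \eqref{E:tower} holds for all indices less
than $j$, then \eqref{E:top} is equivalent to
\begin{equation}
\label{E:level}
x(v)=P_j(y_j(v))+N_j(x(v))+\sum_{i=1}^3t^ix(\rho_iv)^q.
\end{equation}

\begin{theorem}
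\label{T:independence}
Let $K$ be a model. Elements of $\Omega$ which are independent modulo $K$ are
algebraically independent over $K$.
\end{theorem}

\begin{proof}
Suppose that $x_1,\dots,x_s\in\Omega$ are independent modulo $K$ and satisfy a
relation over $K$. Choose $j$ at least as large as $s$ and as the degree of the
relation. We have $\eta_j(\Omega(K))\subset K$, and
$\eta_j(\Omega)\subset L^{h_j}(t)$ by Lemma~\ref{L:generic} $b)$. By
\eqref{E:level} we may apply Lemma~\ref{L:transfer} with $\Gamma=\Omega$ and
$\eta=\eta_j$. We obtain $x_1,\dots,x_r\in\Omega$, independent modulo $K$ and
with $r\le m_j$, such that the elements
\begin{equation}
\label{E:components}
\lambda_{h_j,i}\left(a_j(\eta_{j+1}(x_v))+b_j(x_v)\right)
\end{equation}
satisfy a relation of degree at most $m_j$ over $K$.

By Lemma~\ref{L:generic} $b)$, applied to $a_{j+1}$ and $b_{j+1}$, every
$x\in\Omega$ is definable over $t$ and $\eta_{j+1}(x)$. So $\eta_{j+1}(x)\in K$
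implies $x\in K$. Hence $\eta_{j+1}(x_1),\dots,\eta_{j+1}(x_r)$ are independent
modulo $K$, and the relation among the elements \eqref{E:components} contradicts
Lemma~\ref{L:generic} $c)$.
\end{proof}

We can now describe all the types in $\Omega$. We regard a homomorphism
$x:S\rightarrow\Omega$ as the tuple $(x(v))_{v\in S}$.

\begin{theorem}
\label{T:types}
Let $K$ be a model, let $S$ be a countable left $F$-module, let $Z$ be a
submodule of $S$ and let $\beta:Z\rightarrow\Omega(K)$ be a homomorphism. Then
$\beta$ extends to a homomorphism $x:S\rightarrow\Omega$ with $x^{-1}(K)=Z$. Any
two such extensions have the same type over $K$.
\end{theorem}

\begin{proof}
Let $(v_k)_{k\in I}$ be a basis of an $\Fp$-linear complement of $Z$ in $S$. An
$\Fp$-linear map $x:S\rightarrow L$ which extends $\beta$ is determined by the
elements $x_k=x(v_k)$. For a fixed $j$, equation \eqref{E:level} at $v_k$ takes
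the form
\begin{equation}
\label{E:coordinates}
P_j(y_j(v_k))=\Psi_k\left((x_l)_{l\in I}\right)+\gamma_k.
\end{equation}
Here $\gamma_k\in K$, and $\Psi_k$ is an additive polynomial over $\Fp[t]$ in
finitely many variables $X_l$. Neither depends on $x$. The difference
$\Psi_k-X_k$ is a polynomial in the $X_l^q$ whose coefficients are divisible by
$t$.

\emph{Step 1.} We prove existence.

We look for linear maps $x$ and $y_j$ which satisfy \eqref{E:top} and
\eqref{E:tower}, with $x|_Z=\beta$ and with $x(v)\notin K$ for $v\notin Z$. By
saturation it suffices to treat finitely many of these conditions. So we fix $j$
and a finite set $I_0\subset I$. We ask for \eqref{E:tower} only for indices less
than $j$, and for the other conditions only on $S_0=Z+\sum_{k\in I_0}\Fp v_k$.

Let $y_j=\eta_j\circ\beta$ on $Z$. For $k\notin I_0$ let $x_k=y_j(v_k)=0$. Choose
the elements $y_j(v_k)$, for $k\in I_0$, algebraically independent over $K$. The
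polynomials $\Psi_k$, for $k\in I_0$, now define an endomorphism of
$\mathbb{G}_a^{I_0}$ whose differential is the identity. It is an \'etale
isogeny, so it is surjective on $L$-points. Hence we can solve the equations
\eqref{E:coordinates}, for $k\in I_0$, in the unknowns $(x_k)_{k\in I_0}$. These
$x_k$ are algebraically independent over $K$, because the field they generate
over $K$ contains the elements $P_j(y_j(v_k))$. In particular $x(v)\notin K$ for
$v\in S_0\setminus Z$.

We define $y_{j-1},\dots,y_0$ by \eqref{E:tower}. Equation \eqref{E:level} holds
on $Z$, since $\beta$ is a homomorphism, and it holds at $v_k$ for $k\in I_0$. So
\eqref{E:top} holds on $S_0$, as required.

\emph{Step 2.} For every $j$, the ring
$$A_j=K[X_k,Y_k:k\in I]\big/\left(P_j(Y_k)-\Psi_k-\gamma_k:k\in I\right)$$
is a domain.

It suffices to check this after extending the scalars to $K^{\alg}$, where a
translation of the $Y_k$ removes the constants $\gamma_k$. The equations then have
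their coefficients in $\Fp[t]$. For an $\Fp[t]$-algebra $O$, let $A_O$ be the
$O$-algebra which they define. A domain over an algebraically closed field stays a
domain under every field extension. So it is enough to show that $A_{k_0}$ is a
domain for each finite extension $k_0$ of $\Fp(t)$.

Let $O$ be a discrete valuation ring of $k_0$ whose maximal ideal $(\pi)$
contains $t$. Since $P_j$ is monic, $A_O$ is free over $O[X_k:k\in I]$, hence free
over $O$. Modulo $\pi$ the equations become $X_k=P_j(Y_k)$. So $A_O/\pi A_O$ is a
polynomial ring over a field. By freeness, every nonzero element of $A_O$ is a
power of $\pi$ times an element which is nonzero modulo $\pi$, and $\pi$ is not a
zero divisor. Therefore $A_O$ is a domain, and so is its localization $A_{k_0}$.

\emph{Step 3.} We prove uniqueness.

Let $x$ be an extension of $\beta$ with $x^{-1}(K)=Z$, and let
$y_j=\eta_j\circ x$. The $x_k$ are independent modulo $K$. By
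Theorem~\ref{T:independence}, the homomorphism
$$A_j\rightarrow L,\qquad X_k\mapsto x_k,\quad Y_k\mapsto y_j(v_k)$$
is injective on $K[X_k:k\in I]$. The domain $A_j$ is integral over this subring,
so the homomorphism is injective. Thus $E_j=K(x(S),y_j(S))$ is identified with
$\Frac(A_j)$. The inclusion $E_j\subset E_{j+1}$ is given by \eqref{E:tower},
whose form does not depend on $x$. Let $E=\bigcup_jE_j$. If $x'$ is a second
extension and $E'$ is the corresponding field, we obtain a $K$-isomorphism
$E\rightarrow E'$ which sends $x$ to $x'$.

Equations \eqref{E:top} and \eqref{E:tower} show that $E=KE^p$. A $p$-basis of
$K$ is $p$-independent in $L$, and it generates $E$ over $E^p$. So $E$ has a
$p$-basis which stays $p$-independent in $L$, which means that $L/E$ is separable.
The same holds for $E'$. By Theorem~\ref{T:SCF}, $\tp(x/K)=\tp(x'/K)$.
\end{proof}

\begin{corollary}
\label{C:QE}
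Every relatively definable subset of $\Omega^n$ is a finite Boolean combination
of sets defined by equations $u_1x_1+\dots+u_nx_n=c$, with $u_i\in F$ and
$c\in\Omega$.
\end{corollary}

\begin{proof}
Let $K$ be a model which contains the parameters. By Theorem~\ref{T:types} for
$S=F^n$, the type over $K$ of a point of $\Omega^n$ is determined by the
equations of this form, with $c\in\Omega(K)$, which the point satisfies. The
result follows by compactness.
\end{proof}

\section{Quasi-endomorphism rings and Lascar ranks}
In this section all modules are left modules.

\begin{definition}
\label{D:dual}
For a finitely generated $F$-module $S$, let $G(S)=\Hom_F(S,\Omega)$. Evaluation
at $n$ generators of $S$ identifies $G(S)$ with a subgroup of $\Omega^n$,
infinitely definable over $t$. We call $x\in G(S)$ \emph{free} over a model $K$
if $x^{-1}(K)=0$.
\end{definition}

\begin{definition}
\label{D:length}
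The \emph{length} $\ell(S)$ of a module $S$ is defined as follows. We always have
$\ell(S)\ge 0$. We have $\ell(S)\ge\alpha+1$ if $\ell(S/Z)\ge\alpha$ for some
nonzero submodule $Z$. For a limit ordinal $\alpha$, we have $\ell(S)\ge\alpha$ if
$\ell(S)\ge\alpha'$ for all $\alpha'<\alpha$. So $\ell(S)$ is an ordinal or
$\infty$.
\end{definition}

\begin{theorem}
\label{T:duality}
Let $S$ and $S'$ be finitely generated $F$-modules and let $K$ be a model.

a) For every $x\in G(S)$ we have $\U(x/K)=\ell(S/x^{-1}(K))$.

b) The group $G(S)$ is connected, and its generic elements over $K$ are the free
ones. In particular, $\U(G(S))=\ell(S)$.

c) The connected infinitely definable subgroups of $G(S)$ are the groups
$G(S/Z)$, where $Z$ is a submodule of $S$.

d) Every definable homomorphism $G(S)\rightarrow G(S')$ has the form
$x\mapsto x\circ f$ for a unique $f\in\Hom_F(S',S)$. In particular,
$\End(G(S))\cong\End_F(S)^{\op}$.
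\end{theorem}

\begin{proof}
$a)$ Let $Z=x^{-1}(K)$ and let $K'\supset K$ be a model. If $x^{-1}(K')\ne Z$,
then some $x(v)$ lies in $K'\setminus K$, and so $\tp(x/K')$ forks over $K$. In
particular the submodule attached to the nonforking extension of $\tp(x/K)$ is
$Z$. By Theorem~\ref{T:types}, only one extension to $K'$ has this submodule.
Hence
\begin{equation}
\label{E:forking}
\tp(x/K')\text{ forks over }K\quad\text{if and only if}\quad
x^{-1}(K')\ne x^{-1}(K).
\end{equation}
Moreover, every submodule $Z'\supset Z$ is attached to some extension. To see
this, take a model $K'$ which contains $K$ and $x(Z')$. By Theorem~\ref{T:types},
$x|_{Z'}$ extends to some $x'\in G(S)$ with $x'^{-1}(K')=Z'$. Then
$x'^{-1}(K)=Z$ and $x'|_Z=x|_Z$, so $\tp(x'/K)=\tp(x/K)$. The Lascar rank can be
computed using only extensions to models. Thus it obeys the same recursion as the
length, and $a)$ follows by induction.

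$b)$ By Theorem~\ref{T:types}, the free elements over a model realize one
complete type. As the model varies, these types fit together into a global type.
If $x$ is free over $K$ and $g\in G(S)$ takes its values in $K$, then $x+g$ is
free over $K$. So the global type is translation invariant.

$c)$ The groups $G(S/Z)$ are connected by $b)$. Conversely, let $H$ be a
connected infinitely definable subgroup. We may enlarge $K$ so that $H$ is defined
over it. Let $x$ be generic in $H$ over $K$ and let $Z=x^{-1}(K)$. All
realizations of $\tp(x/K)$ agree on $Z$, and every element of $H$ is a difference
of two of them. So $H\subset G(S/Z)$. Then $x$ is a free element of $G(S/Z)$. The
two connected groups have the same generic type, so they are equal.

$d)$ The graph of the homomorphism is definably isomorphic to $G(S)$, hence
connected. By $c)$ it is $G(T)$ for a quotient $T$ of $S\oplus S'$. Let
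$\iota:S\rightarrow T$ and $\iota':S'\rightarrow T$ be the natural maps.
Composition with $\iota$ is a bijection $G(T)\rightarrow G(S)$. Its kernel is
$G(T/\iota(S))$, which has a free element, so $\iota$ is surjective. A free
element of $G(S)$ is injective and factors through $\iota$, so $\iota$ is
injective. We can therefore take $f=\iota^{-1}\circ\iota'$. It is unique because
$G(S)$ contains an injective map.
\end{proof}

To apply Theorem~\ref{T:duality}, we encode modules over an arbitrary countable
algebra as $F$-modules. The encoding is a version of a standard device from
representation theory (compare \cite{Bre}).

\begin{notation}
\label{N:encoding}
Let $R$ be a countable $\Fp$-algebra and let $(c_k)_{k\ge 0}$ be a sequence which
lists all of $R$, possibly with repetitions. For an $R$-module $M$ we let
$\widetilde{M}=\bigoplus_{k\ge 0}Me_k$, with the action
$$\rho_1(ve_k)=ve_{k+1},\qquad\rho_2(ve_k)=ve_{k-1},\qquad
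\rho_3(ve_k)=(c_kv)e_k,$$
where $ve_{-1}=0$.
\end{notation}

\begin{lemma}
\label{L:encoding}
The $F$-submodules of $\widetilde{M}$ are the modules $\widetilde{M'}$, where $M'$
is an $R$-submodule of $M$. We have $\End_F(\widetilde{M})\cong\End_R(M)$. If $M$
is cyclic, then so is $\widetilde{M}$.
\end{lemma}

\begin{proof}
The element $1-\rho_1\rho_2$ acts as the projection on $Me_0$. So
$\rho_1^i(1-\rho_1\rho_2)\rho_2^k$ sends $ve_k$ to $ve_i$ and kills the other
summands. A subspace stable under these operators has the form
$\bigoplus_kM'e_k$. It is stable under $\rho_3$ exactly when $M'$ is an
$R$-submodule. A linear map which commutes with these operators has the form
$ve_k\mapsto f(v)e_k$. It commutes with $\rho_3$ exactly when $f$ is $R$-linear.
Finally, if $v$ generates $M$, then $ve_0$ lies in no proper submodule of
$\widetilde{M}$.
\end{proof}

\begin{corollary}
\label{C:rings}
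Every countable $\Fp$-algebra $R$ is isomorphic to $\End(G)$ for some connected
infinitely definable subgroup $G$ of $(L,+)$.
\end{corollary}

\begin{proof}
Take $G=G(\widetilde{R})$ and use $\End_R(R)\cong R^{\op}$.
\end{proof}

\begin{theorem}
\label{T:division}
A ring $D$ is isomorphic to $\QEnd(G)$ for some locally modular minimal subgroup
$G$ of $(L,+)$ if and only if $D$ is a countable (possibly finite) division ring
of characteristic $p$. For every such $D$ there are $2^{\aleph_0}$ pairwise
orthogonal locally modular minimal subgroups $G$, infinitely definable over $t$,
with $\End(G)=\QEnd(G)\cong D$.
\end{theorem}

\begin{proof}
Let $G$ be a locally modular minimal subgroup of $(L,+)$. Then $\QEnd(G)$ is a
division ring, and its characteristic is $p$ because $pG=0$. The group $G$ is the
stabilizer of its generic type, so it is defined over a countable model $K$. In a
locally modular minimal group defined over $K$, every connected relatively
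definable subgroup of $G\times G$ is defined over $K$ (see \cite{HP} and Chapter
$4$ of \cite{Pil}). So $\QEnd(G)$ is countable.

Conversely, let $D$ be a countable division ring of characteristic $p$. Let
$S=\widetilde{D}$ and $G=G(S)\subset L$. By Lemma~\ref{L:encoding} the module $S$
is simple, and as in Corollary~\ref{C:rings} we have $\End(G)\cong D$.

\emph{Step 1.} The group $G$ is minimal.

Let $K$ be any model. Since $S$ is simple, the elements of $G\setminus K$ are
exactly the free elements over $K$. By Theorem~\ref{T:types}, such elements exist
and all have the same type over $K$. So $G$ is infinite. If a subset relatively
definable over $K$ and its complement were both infinite, then by saturation both
would meet $G\setminus K$, which is impossible.

\emph{Step 2.} Every quasi-endomorphism of $G$ is an endomorphism.

By Theorem~\ref{T:duality} $c)$, a quasi-endomorphism has the form $G(T)$ for a
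quotient $T$ of $S\oplus S$. It is neither $0$ nor $G\times G$, so $T$ is simple.
Its first projection is nonzero, so the map from the first summand $S$ to $T$ is
nonzero, hence an isomorphism. Thus $G(T)$ is the graph of an endomorphism.

\emph{Step 3.} The group $G$ is locally modular.

Let $x=(x_1,\dots,x_n)\in G^n=G(S^n)$, let $K$ be a model and let $Z=x^{-1}(K)$.
Then $Z\cong S^m$ for some $m$, and $\U(x/K)=n-m$. The space $\Hom_F(S,Z)$ has
dimension $m$ over $D$. It is identified with the space of $(d_i)\in D^n$ such
that $\sum_id_ix_i\in G\cap K$. Hence $\U(x/K)$ is the dimension of the $D$-span of
$x_1,\dots,x_n$ in $G/(G\cap K)$. So the pregeometry of $G$ over $K$ is modular.

\emph{Step 4.} We construct the orthogonal groups.

In Notation~\ref{N:encoding}, let the terms $c_{2k}$ list $D$ and let the terms
$c_{2k+1}\in\{0,1\}$ be arbitrary. By the proof of Lemma~\ref{L:encoding}, an
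isomorphism between two of the resulting modules respects each summand $De_k$. So
it preserves the set of $k$ for which $c_k=0$. We obtain $2^{\aleph_0}$ pairwise
nonisomorphic simple modules. Let $S$ and $S'$ be two of them. A submodule of
$S\oplus S'$ which meets both summands trivially is zero. So if $x\in G(S)$ and
$x'\in G(S')$ are generic over a model $K$, then $(x,x')$ is free over $K$ and has
rank $2$. Thus $x$ and $x'$ are independent over $K$, and the two groups are
orthogonal.
\end{proof}

\begin{theorem}
\label{T:ranks}
Every countable ordinal is the Lascar rank of a connected subgroup of $(L,+)$
which is infinitely definable over $t$. No uncountable ordinal is the Lascar rank
of a type of a finite tuple in $L$.
\end{theorem}

\begin{proof}
Let $\alpha>0$ be a countable ordinal. Let $M$ be the $\Fp$-vector space with basis
$(v_{\beta})_{\beta<\alpha}$. For $\beta\le\gamma<\alpha$, consider the operator
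which sends $v_{\beta}$ to $v_{\gamma}$ and kills the other basis vectors. Let $R$
be the countable unital algebra generated by these operators. Then $M=Rv_0$, and
the submodules of $M$ are the spaces
$$M_{\gamma}=\sum_{\gamma\le\beta<\alpha}\Fp v_{\beta}\qquad(\gamma\le\alpha).$$
The proper quotients of $M/M_{\gamma}$ are the modules $M/M_{\beta}$ with
$\beta<\gamma$. By induction, $\ell(M/M_{\gamma})=\gamma$. So $\ell(M)=\alpha$, and
Lemma~\ref{L:encoding} and Theorem~\ref{T:duality} $b)$ give
$\U(G(\widetilde{M}))=\alpha$. For $\alpha=0$ we take the trivial group.

The second assertion is a standard fact about countable stable theories, and we
recall the argument. Suppose that $\U(\mathfrak{p})\ge\omega_1$. There are only
countably many pairs made of a formula and an integer. So we can choose pairs
$(\varphi_n,k_n)$ inductively with the following property. For every $n$ and every
$\alpha<\omega_1$ there is a chain
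$\mathfrak{p}=\mathfrak{p}_0\subset\dots\subset\mathfrak{p}_n$, with
$\U(\mathfrak{p}_n)\ge\alpha$, in which each $\mathfrak{p}_i$ with $i\ge 1$
contains an instance of $\varphi_i$ that $k_i$-divides over the domain of
$\mathfrak{p}_{i-1}$. By compactness $\mathfrak{p}$ has an infinite chain of
forking extensions, and so $\U(\mathfrak{p})=\infty$.
\end{proof}

\begin{remark}
\label{R:DCF}
Theorems~\ref{T:division} and \ref{T:ranks} also hold when $L$ is a differentially
closed field of characteristic $p$, with all notions taken in the language of
differential fields. Such a field is separably closed and imperfect, and its theory
is stable \cite{She}. The only point to check is the use of Theorem~\ref{T:SCF} at
the end of the proof of Theorem~\ref{T:types}. Since $E=KE^p$, the field $E$ is
closed under the derivation, and the derivation on $E$ is determined by its
restriction to $K$. So the isomorphism $E\rightarrow E'$ is differential. Since
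$L/E$ is separable and the constants of $L$ are $L^p$, the constants of $E$ are
$E^p$. The theory of $L$ is the model completion of the theory of differential
fields with this property \cite{Wood1}, so the isomorphism is elementary.
\end{remark}

\end{document}
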